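\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\rhl}{\rho_{\mathrm{hl}}}

\title[Well-posedness and long-time behaviour of a corrosion model]{Well-posedness and long-time behaviour of a thermodynamically consistent corrosion model in up to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the drift-diffusion-Poisson system with Butler--Volmer boundary conditions proposed by Canc\`es, Chainais-Hillairet, Merlet, Raimondi and Venel for the corrosion of iron, for which they proved global existence in one space dimension. We prove existence, uniqueness and Lipschitz dependence on the initial densities on every bounded Lipschitz domain of dimension at most three, for any number of lattice species and for square integrable initial densities which may vanish or saturate. The chemical potentials become bounded instantaneously, and eventually obey a bound independent of time and of the initial state. No smallness condition is needed. It follows that a compact global attractor and a steady state always exist. When the boundary data are close to equilibrium, the steady state is unique and attracts every solution exponentially fast. This fails in general: for suitable parameters, the original one-dimensional model has several steady states.
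\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}

Steel buried in clay, as in a deep repository for radioactive waste, becomes covered with a thin film of oxide. The transport of charges through this film governs the corrosion rate. The Diffusion Poisson Coupled Model (DPCM) of Bataillon \emph{et al.}~\cite{Bat} describes it by drift-diffusion equations, a Poisson equation and electrochemical reactions at the interfaces. In view of the application, the behaviour of the solutions over very long times is of particular interest.

For two species on a fixed interval, Chainais-Hillairet and Lacroix-Violet~\cite{CL} obtained global solutions under restrictions on the parameters. Heibig, Petrov and Reichert~\cite{HPR} removed these restrictions by developing an $L^2$ well-posedness theory for any number of species. They consider linear mobilities, and they require the map from densities to potential to send $L^1$ into $W^{1,\infty}$. For the Poisson equation this is true in dimension one only.

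Canc\`es, Chainais-Hillairet, Merlet, Raimondi and Venel~\cite{CCMRV} then made the two-species model compatible with thermodynamics, by introducing a nonlinear mobility for the cations and modifying one boundary condition. Their main result \cite[Theorem~2.2]{CCMRV} is the existence of a global weak solution on an interval, for arbitrary parameters and bounded initial chemical potentials. Their bounds depend on the time horizon, and neither uniqueness nor the long-time behaviour is established. The later works~\cite{MVZ,CCD} concern moving interfaces for a single diffusion equation. To our knowledge, \cite[Theorem~2.2]{CCMRV} is still the best result for the coupled model.

\subsection{From the one-dimensional model to a general oxide layer}\label{sec.model}

Let the oxide occupy a domain $\Om\subset\R^N$. Reactions take place on a part $\G$ of $\partial\Om$, and the rest of the boundary is insulating. There are $n\ge2$ species, with densities $u_i$ and charges $z_i$. As in~\cite{CCMRV}, the index $i=2$ is that of the electrons. The other species (ferric cations, oxygen vacancies, \dots) occupy lattice sites, with maximal occupancy $\ov u_i$. We set
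\[
q_i(s)=\ov u_i-s\quad(i\ne2),\qquad q_2(s)=\ov u_2,\qquad \sigma_i(s)=d_i\,\frac{s\,q_i(s)}{\ov u_i}.
\]
The electric potential is denoted by $v_0$. The chemical and electrochemical potentials are
\[
v_i=\log\frac{u_i}{q_i(u_i)},\qquad \xi_i=v_i+z_iv_0,\qquad 1\le i\le n.
\]
In $\Om$, the equations are
\begin{subequations}\label{model}
\begin{gather}
\partial_tu_i+\operatorname{div}J_i=0,\qquad J_i=-d_i\na u_i-z_i\sigma_i(u_i)\na v_0,\\
-\lambda^2\Delta v_0=u_0:=\sum_{i=1}^n z_iu_i+\rhl .
\end{gather}
On $\partial\Om\setminus\G$ we impose $J_i\cdot\nu=\partial_\nu v_0=0$. On $\G$ we impose a capacitor law and Butler--Volmer laws with transfer coefficients $\gamma_i\in[0,1]$:
\begin{gather}
\lambda^2\partial_\nu v_0+\beta v_0=f,\\
J_i\cdot\nu=F_i(u_i,v_0):=k_i\Big(u_i\,e^{\gamma_iz_iv_0}-q_i(u_i)\,e^{\xi_i^\G-(1-\gamma_i)z_iv_0}\Big).\label{BV}
\end{gather}
\end{subequations}
Here $\xi_i^\G$ is the electrochemical potential outside the oxide, and all boundary coefficients may depend on $x\in\G$. Where $v_i$ is finite, we have $J_i=-\sigma_i\na\xi_i$ and
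\begin{equation}\label{omega}
F_i=\omega_i\big(e^{\xi_i}-e^{\xi_i^\G}\big),\qquad
\omega_i=k_i\,q_i\,e^{-(1-\gamma_i)z_iv_0}=k_i\,u_i^{1-\gamma_i}q_i^{\gamma_i}\,e^{-(1-\gamma_i)\xi_i}.
\end{equation}

The model of~\cite{CCMRV} is the case
\begin{equation}\label{original}
\begin{gathered}
\Om=(0,1),\quad \G=\{0,1\},\quad n=2,\quad z_1=3,\quad z_2=-1,\quad\rhl=-5,\\
\gamma_1(0)=\gamma_1(1)=\gamma_2(0)=\tfrac12,\qquad\gamma_2(1)=0 .
\end{gathered}
\end{equation}
Indeed, by~\eqref{omega}, the kinetic constants used there are $\kappa_1^x=2k_1(x)e^{\xi_1^\G(x)/2}$ for $x\in\{0,1\}$, $\kappa_2^0=2\sqrt{\ov u_2}\,k_2(0)e^{\xi_2^\G(0)/2}$ and $\kappa_2^1=k_2(1)$.

\subsection{Main results, related work and outline}

Theorem~\ref{th.main} states that~\eqref{model} is globally well posed for $N\le3$, with upper and lower bounds that are uniform in time and eventually independent of the initial state. Theorem~\ref{th.long} provides an attractor and a steady state for all parameters, and global exponential stability near equilibrium. Theorem~\ref{th.multi} shows that steady states need not be unique. To our knowledge, all the assertions except existence under the hypotheses of~\cite{CCMRV} are new already in the case~\eqref{original}.

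The closest results for other electrodiffusion systems involve Dirichlet or no-flux conditions for the densities. Lee~\cite{Lee21} proved global regularity for two species in smooth three-dimensional domains, with a Robin condition for the potential. An attractor for the semiconductor equations was constructed by Fang and Ito~\cite{FI}. The global stability of some steady states with weak currents is due to Constantin, Ignatova and Lee~\cite{CIL} and to Lee~\cite{Lee25}. Very recently, J\"ungel and Nguyen~\cite{JN} treated a two-dimensional memristor model. They obtain time-uniform bounds when the boundary data approach equilibrium, and convergence to a non-equilibrium steady state under a smallness condition on that state, with a threshold depending on the initial energy. For~\eqref{model}, our bounds hold at any distance from equilibrium, and our condition for convergence does not involve the initial state. Finally, multiple steady states are known for sign-changing doping profiles~\cite{Rub,Ste} and for steric interactions~\cite{LE}. In our example the doping is constant and the free energy is strictly convex; the multiplicity comes from the boundary kinetics.

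Like~\cite{CCMRV}, we follow Gajewski and Gr\"oger~\cite{GG} in combining a free energy with Moser--Alikakos iterations~\cite{Mos,Ali}. The main new ingredient is Lemma~\ref{lem.diss}: although the surroundings keep supplying energy to the layer, the net rate of energy loss dominates $\|u_2\|_{L^2}^2$ up to constants. The reason is that saturation of the lattice species bounds $v_0$ from above. The Butler--Volmer dissipation then controls the boundary term of bad sign created by the capacitor law.

The setting and the theorems are given in Section~\ref{sec.setting}. Section~\ref{sec.apriori} contains the a priori estimates, and Section~\ref{sec.local} the local theory. The chemical potentials are bounded in Section~\ref{sec.bounds}, and the three theorems are proved in Section~\ref{sec.proofs}.

\section{Mathematical setting and main results}\label{sec.setting}

\subsection{Notation}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2(\Om)$ and $L^\infty(\Om)$ norms. We set $H=L^2(\Om)^n$, $V=H^1(\Om)^n$ and
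\[
a(\varphi,w)=\lambda^2\int_\Om\na\varphi\cdot\na w+\int_\G\beta\varphi w .
\]
The boundary carries the surface measure, which is the counting measure if $N=1$. The state space is the closed convex set
\[
X=\{u\in H:\ u_2\ge0,\ \text{ and }\ 0\le u_i\le\ov u_i\text{ for }i\neq2\}.
\]

\subsection{Assumptions on the data}

\begin{itemize}
\item[(H$_1$)] $\Om\subset\R^N$, $N\in\{1,2,3\}$, is a bounded connected Lipschitz domain, and $\G\subset\partial\Om$ is measurable with positive measure.
\item[(H$_2$)] $\lambda$, $d_i$, $\ov u_i$ are positive constants, $z_i\in\R$ with $z_2<0$, and $\rhl\in L^\infty(\Om)$.
\item[(H$_3$)] $\beta\in L^\infty(\G)$ has a positive lower bound. The functions $f$, $\xi_i^\G$, $k_i>0$ and $\gamma_i\in[0,1]$ are measurable on $\G$, and $|f|,\,|\xi_i^\G|,\,|\log k_i|\le\Xi$ for some number $\Xi$.
\end{itemize}
The letter $c$ stands for positive constants, changing from line to line, which depend only on $\Om$, $\G$, $\beta$, $\Xi$ and the data in (H$_2$). Any further dependence is shown by a subscript, as in $c_R$ or $c_{R,\tau}$. Under (H$_1$), every $w\in H^1(\Om)$ satisfies the Sobolev, trace and Friedrichs inequalities
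\begin{gather}
\|w\|_{L^6(\Om)}+\|w\|_{L^4(\G)}\le c\|w\|_{H^1},\qquad \|w\|_{L^2(\G)}^2\le c\|w\|\,\|w\|_{H^1},\label{trace}\\
\|w\|_{H^1}^2\le c\big(\|\na w\|^2+\|w\|_{L^2(\G)}^2\big).\label{fried}
\end{gather}

\subsection{Notion of solution}

By~\eqref{fried}, each $u\in X$ determines a unique $v_0=v_0[u]\in H^1(\Om)$ such that
\begin{equation}\label{poisson}
a(v_0,w)=\int_\Om u_0w+\int_\G fw\qquad\text{for all }w\in H^1(\Om).
\end{equation}
A \emph{solution} on a compact interval $I$ is a function $u\in L^2(I;V)\cap H^1(I;V^*)\subset C(I;H)$ with values in $X$ such that, for a.e. $t$, all $i$ and all $w\in H^1(\Om)$,
\begin{equation}\label{P}\tag{$P$}
\langle\dot u_i,w\rangle+\int_\Om\big(d_i\na u_i+z_i\sigma_i(u_i)\na v_0\big)\cdot\na w+\int_\G F_i(u_i,v_0)\,w=0,\qquad v_0=v_0[u(t)].
\end{equation}
The integrals make sense by Lemma~\ref{lem.field} below. A solution on an arbitrary interval is a solution on each compact subinterval. A \emph{steady state} is a solution that does not depend on time.

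\begin{theorem}\label{th.main}
Assume {\rm(H$_1$)--(H$_3$)}. For every $\uin\in X$, problem~\eqref{P} has a unique solution $u(t)=S(t)\uin$ on $[0,\infty)$ with $u(0)=\uin$. If $\|\uin\|\le R$, the following hold.
\begin{itemize}
\item[(i)] For $\tilde u^{\rm in}\in X$ with $\|\tilde u^{\rm in}\|\le R$, we have $\|S(t)\uin-S(t)\tilde u^{\rm in}\|\le e^{c_R(1+t)}\|\uin-\tilde u^{\rm in}\|$.
\item[(ii)] For every $\tau>0$ and $0\le i\le n$, we have $\sup_{t\ge\tau}\|v_i(t)\|_\infty\le c_{R,\tau}$. If the initial chemical potentials are bounded by $R$ in $L^\infty(\Om)$, this also holds for $\tau=0$.
\item[(iii)] There is a constant $c_*$, independent of $R$, such that
\begin{equation}\label{absorb}
\max_{0\le i\le n}\|v_i(t)\|_\infty\le c_*\qquad\text{for all }t\ge t_R:=c_*\log(2+R).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Consider the case~\eqref{original} with bounded initial chemical potentials. By (ii), the $v_i$ are bounded and belong to $L^2_{\rm loc}([0,\infty);H^1)$, so our solution is a solution in the sense of~\cite{CCMRV}. Conversely, the solutions of~\cite{CCMRV} solve~\eqref{P}, by \cite[Remark~2.1]{CCMRV}. Hence Theorem~\ref{th.main} contains \cite[Theorem~2.2]{CCMRV}, and shows that the solution found there is unique and bounded uniformly in time.
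\end{remark}

The surroundings are in equilibrium when each $\xi_i^\G$ is constant on $\G$. We measure the distance from this situation by
\[
\delta=\max_{1\le i\le n}\Big(\operatorname*{ess\,sup}_\G\xi_i^\G-\operatorname*{ess\,inf}_\G\xi_i^\G\Big).
\]

\begin{theorem}\label{th.long}
Assume {\rm(H$_1$)--(H$_3$)}.
\begin{itemize}
\item[(i)] The semigroup $S$ has a global attractor, that is, a compact invariant subset of $X$ which attracts all bounded sets. There is at least one steady state, and every steady state satisfies $\max_i\|v_i\|_\infty\le c_*$.
\item[(ii)] There are $\delta_0,\kappa>0$, with the same dependence as $c$, such that if $\delta\le\delta_0$, then the steady state $u^\infty$ is unique, and for every $R$ and every $\uin\in X$ with $\|\uin\|\le R$,
\[
\|u(t)-u^\infty\|+\|v_0(t)-v_0^\infty\|_{H^1}+\|v_0(t)-v_0^\infty\|_\infty\le c_R\,e^{-\kappa t},\qquad t\ge0 .
\]
\end{itemize}
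\end{theorem}

\begin{theorem}\label{th.multi}
In the case~\eqref{original}, let $d_1,d_2,\ov u_2>0$ and $\ov u_1>5/3$ be arbitrary. There exist $\lambda$, $\beta$, $f$, $k_i$, $\xi_i^\G$ satisfying {\rm(H$_2$)--(H$_3$)} for which~\eqref{P} has at least two steady states.
\end{theorem}

The condition $\ov u_1>5/3$ means that the cations can neutralize the host lattice without saturating it.

\section{Free energy and time-uniform a priori estimates}\label{sec.apriori}

\subsection{The electric potential}

Let $g\in L^2(\Om)$ and $h\in L^\infty(\G)$, and let $\varphi\in H^1(\Om)$ solve
\begin{equation}\label{robin}
a(\varphi,w)=\int_\Om gw+\int_\G hw\qquad\text{for all }w\in H^1(\Om).
\end{equation}
We use the De Giorgi--Nash estimate for Robin problems with bounded coefficients on Lipschitz domains \cite[Section~3]{Nit}. It applies to data in $L^{p/2}(\Om)\times L^{p-1}(\partial\Om)$ with $p>N$. Taking $p=4$ and using the coercivity of $a$, it gives $\alpha\in(0,1)$ and $c$ such that
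\begin{equation}\label{holder}
\|\varphi\|_{H^1}+\|\varphi\|_{C^{0,\alpha}(\ov\Om)}\le c\big(\|g\|+\|h\|_{L^\infty(\G)}\big).
\end{equation}
For $N=1$ this is elementary. The field $\na\varphi$ need not be bounded when $N\geq2$. The following inequality, obtained by a Caccioppoli-type argument, serves as a substitute.

\begin{lemma}\label{lem.field}
Let $K=2/\alpha$. If $\varphi$ solves~\eqref{robin} with $\|g\|+\|h\|_{L^\infty(\G)}\le R$, then
\[
\int_\Om|\na\varphi|^2w^2+\int_\G w^2\le\e\|\na w\|^2+c_R\,\e^{-K}\|w\|^2\qquad\text{for all }w\in H^1(\Om),\ \e\in(0,1].
\]
\end{lemma}

\begin{proof}
The boundary term is handled by~\eqref{trace}. For the other one, density and Fatou's lemma allow us to assume $w\in C^1(\ov\Om)$. Let $\theta\in(0,1]$. Extending $\varphi$ to a H\"older function on $\R^N$ and mollifying, we obtain a smooth $\chi$ with $\|\varphi-\chi\|_\infty\le\theta$ and $\|\na\chi\|_\infty\le c_R\theta^{-1/\alpha}$. The test function $(\varphi-\chi)w^2$ in~\eqref{robin} gives
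\begin{align*}
\lambda^2\int_\Om|\na\varphi|^2w^2
&=\lambda^2\int_\Om w\na\varphi\cdot\big(w\na\chi-2(\varphi-\chi)\na w\big)+\int_\Om g(\varphi-\chi)w^2+\int_\G(h-\beta\varphi)(\varphi-\chi)w^2\\
&\le\frac{\lambda^2}2\int_\Om|\na\varphi|^2w^2+c_R\,\theta^{-K}\|w\|^2+c_R\,\theta\|w\|_{H^1}^2 .
\end{align*}
We have used $\int_\Om|g|w^2\le R\|w\|_{L^4}^2$, \eqref{trace} and~\eqref{holder}. It remains to take for $\theta$ a small multiple of $\e$.
\end{proof}

\begin{lemma}\label{lem.oneside}
For every $u\in X$ we have $z_2v_0\ge-c$ on $\ov\Om$. If moreover $u_2\in H^1(\Om)\cap L^\infty(\Om)$, then for $r\in\{1,2\}$,
\begin{equation}\label{repulsion}
z_2\int_\Om\na v_0\cdot\na(u_2^r)\ge\frac1c\int_\Om u_2^{r+1}-c\int_\G(1+|v_0|)\,u_2^r-c .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_*=\|\rhl\|_\infty+\sum_{i\ne2}|z_i|\ov u_i$, so that $|u_0-z_2u_2|\le g_*$. In particular $u_0\le g_*$. Let $\varphi_*$ solve~\eqref{robin} with data $(g_*,f)$. Testing the difference of the two equations with $(v_0-\varphi_*)_+$ gives $v_0\le\varphi_*\le c$. Since $z_2<0$, this is the first claim. For the second one, take $w=z_2u_2^r$ in~\eqref{poisson} and use $z_2u_0u_2^r\ge\frac12z_2^2u_2^{r+1}-c$.
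\end{proof}

\subsection{A dissipative functional}

Following~\cite{CCMRV}, we consider the Helmholtz free energy
\[
\Psi(u)=\sum_{i=1}^n\int_\Om\psi_i(u_i)+\frac12a(v_0,v_0),
\]
where $\psi_i$ is the primitive of $s\mapsto\log(s/q_i(s))$ with minimum value $0$. The functional $\Psi$ is convex and continuous on $X$, and
\begin{equation}\label{psibounds}
\frac1c\|v_0\|_{H^1}^2\le\Psi(u)\le c\,(1+\|u_2\|^2).
\end{equation}
Let $u$ be a solution on $I$ whose chemical potentials are bounded on $I\times\Om$. Then each $u_i$ takes its values in a compact interval on which $\psi_i$ is smooth. Moreover $v_0\in H^1(I;H^1(\Om))$, with $a(\dot v_0,v_0)=\sum_iz_i\langle\dot u_i,v_0\rangle$. The chain rule therefore gives
\begin{equation}\label{energy}
\ddt\Psi(u)=\sum_{i=1}^n\langle\dot u_i,\xi_i\rangle=-D(u),\qquad
D(u):=\sum_{i=1}^n\Big(\int_\Om\sigma_i|\na\xi_i|^2+\int_\G F_i\,\xi_i\Big).
\end{equation}
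The quantity $D$ has no sign in general, but it is coercive.

\begin{lemma}\label{lem.diss}
If $u\in X\cap V$ has bounded chemical potentials, then $D(u)\ge\frac1c\|u_2\|^2-c$. The constant does not depend on the bounds for these potentials.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that, almost everywhere on $\G$,
\begin{equation}\label{pointwise}
F_i\,\xi_i\ge-c\quad(1\le i\le n),\qquad\quad F_2\,\xi_2\ge\frac1c(1+|v_0|)\,u_2-c .
\end{equation}
Put $\phi=z_2v_0$. Then $\phi\ge-c$ by Lemma~\ref{lem.oneside}, and $u_2=\ov u_2e^{\xi_2-\phi}$.

If $|\xi_i|\ge\Xi$, then $F_i\xi_i\ge0$ by~\eqref{omega}. If $|\xi_i|<\Xi$, then $u_i\le c$, also when $i=2$, and the second expression of $\omega_i$ in~\eqref{omega} gives $|F_i\xi_i|\le c$. This proves the first inequality.

If $\xi_2\le\Xi+1$, then $(1+|v_0|)u_2\le c(1+|\phi|)e^{-\phi}\le c$, so the second inequality follows from the first. If $\xi_2>\Xi+1$, then
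\[
F_2=k_2\,u_2\,e^{\gamma_2\phi}\big(1-e^{\xi_2^\G-\xi_2}\big)\ge u_2/c .
\]
Furthermore $1+|\phi|\le\phi+c=\xi_2+c-\log(u_2/\ov u_2)$, and the function $s\mapsto s(c-\log(s/\ov u_2))$ is bounded from above on $(0,\infty)$. Hence $(1+|\phi|)u_2\le u_2\xi_2+c\le cF_2\xi_2+c$, and~\eqref{pointwise} is proved.

\textbf{Step 2.} Let $D_1=\int_\Om\sigma_2|\na\xi_2|^2$ and $D_2=\int_\G(1+|v_0|)u_2$. Both are nonnegative, and Step~1 gives $D(u)\ge D_1+D_2/c-c$. The inequality $|x+y|^2\ge4x\cdot y$ yields
\[
\sigma_2|\na\xi_2|^2=d_2u_2|\na v_2+z_2\na v_0|^2\ge4d_2z_2\,\na v_0\cdot\na u_2 .
\]
By~\eqref{repulsion} with $r=1$, we get $\|u_2\|^2\le c(D_1+D_2+1)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop.lyap}
There are constants $c_0,c_1,c_2>0$ such that the convex continuous functional
\[
\Lambda(u)=\|u_2\|^2+c_0\big(1+\Psi(u)\big)^6,\qquad u\in X,
\]
satisfies $\ddt\Lambda(u)\le c_1\big(c_2-\Lambda(u)\big)$ along every solution with bounded chemical potentials.
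\end{prop}

\begin{proof}
Set $\Pi=1+\Psi(u)$ and $Y=\|u_2\|^2$. From \eqref{psibounds}, \eqref{energy} and Lemma~\ref{lem.diss} we get $\dot\Pi\le c-\Pi/c$. By Young's inequality,
\begin{equation}\label{Pi6}
\ddt\Pi^6\le c-\Pi^6/c .
\end{equation}
We now test the electron equation with $u_2$. Since $z_2v_0\ge-c$, formula~\eqref{BV} gives $-F_2\le c$. Together with~\eqref{repulsion} for $r=2$, this leads to
\[
\frac12\dot Y+d_2\|\na u_2\|^2+\frac1c\int_\Om u_2^3\le c+c\int_\G(1+|v_0|)\,u_2^2 .
\]
As in~\cite{Lee21}, we estimate the last term through the $L^4$ trace of the potential. By \eqref{trace} and~\eqref{psibounds}, it is at most
\[
c\,\Pi^{1/2}\|u_2\|_{L^4(\G)}\|u_2\|_{L^2(\G)}\le c\,\Pi^{1/2}\|u_2\|_{H^1}^{3/2}\|u_2\|^{1/2}\le d_2\|\na u_2\|^2+c\,\Pi^2Y .
\]
Since $\int_\Om u_2^3\ge Y^{3/2}/c$, we find $\dot Y+Y\le c+c\,\Pi^2Y-Y^{3/2}/c\le c\,\Pi^6$. We conclude by adding a large multiple of~\eqref{Pi6}.
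\end{proof}

\section{Local existence and uniqueness}\label{sec.local}

\begin{prop}\label{prop.local}
For every $\uin\in X$ there is a solution with $u(0)=\uin$ on an interval $[0,T]$, where $T>0$ depends on $\uin$ only through an upper bound for $\|\uin\|$. If $u$ and $\tilde u$ are solutions on any interval $[0,T]$, both bounded by $R$ in $H$, then for $t\le T$,
\begin{equation}\label{stab}
\int_0^t\big(\|u\|_V^2+\|\dot u\|_{V^*}^2\big)\le c_R(1+t),\qquad
\|u(t)-\tilde u(t)\|\le e^{c_R(1+t)}\|u(0)-\tilde u(0)\| .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: a truncated operator.} Let $\pi:H\to X$ be the pointwise truncation. Define $B:V\to V^*$ by
\[
\langle B(u),w\rangle=\sum_{i=1}^n\Big(\int_\Om z_i\sigma_i((\pi u)_i)\na v_0\cdot\na w_i+\int_\G F_i((\pi u)_i,v_0)\,w_i\Big),\qquad v_0=v_0[\pi u].
\]
Let $u\ne\tilde u$ in $V$ with $\|u\|,\|\tilde u\|\le R$. We can write $v_0[\pi u]-v_0[\pi\tilde u]=\|u-\tilde u\|\,\varphi$, where $\varphi$ solves~\eqref{robin} with $\|g\|\le c$ and $h=0$. By~\eqref{holder}, both potentials are bounded by $c_R$, and $\|\varphi\|_\infty\le c$. The truncated mobilities are Lipschitz continuous and vanish at $0$. Hence
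\begin{align*}
\|B(u)-B(\tilde u)\|_{V^*}\le{}&c_R\Big(\big\||u-\tilde u|\,\na v_0\big\|+\|u-\tilde u\|_{L^2(\G)}\Big)\\
&+c_R\Big(1+\big\||\tilde u|\,\na\varphi\big\|+\|\tilde u\|_{L^2(\G)}\Big)\|u-\tilde u\| .
\end{align*}
Applying Lemma~\ref{lem.field} to $v_0$ and to $\varphi$, we obtain, for every $\e>0$,
\begin{equation}\label{lip}
\|B(u)-B(\tilde u)\|_{V^*}\le\e\|\na(u-\tilde u)\|+\big(\e\|\na\tilde u\|+c_{R,\e}\big)\|u-\tilde u\| .
\end{equation}
Also $\|B(0)\|_{V^*}\le c$.

\textbf{Step 2: fixed point.} For $T\le1$, equip $\mathcal Y=C([0,T];H)\cap L^2(0,T;V)$ with the norm $\max_t\|u(t)\|+\|\na u\|_{L^2((0,T)\times\Om)}$. Given $\ell\in L^2(0,T;V^*)$, the linear problem
\[
\langle\dot u,w\rangle+\sum_id_i\int_\Om\na u_i\cdot\na w_i=\langle\ell,w\rangle\quad(w\in V),\qquad u(0)=\uin,
\]
has a unique solution $\mathcal L\ell\in\mathcal Y\cap H^1(0,T;V^*)$. It satisfies $\|\mathcal L\ell\|_{\mathcal Y}\le C(\|\uin\|+\|\ell\|_{L^2(0,T;V^*)})$, with $C$ independent of $T$. Fix $R\ge2C(\|\uin\|+1)$. By~\eqref{lip}, on the ball of radius $R$ of $\mathcal Y$, the map $u\mapsto\mathcal L(-B(u))$ has Lipschitz constant at most $C(\e(1+R)+c_{R,\e}\sqrt T)$. We choose $\e$, and then $T$, so that this constant is at most $1/2$ and $\sqrt T\|B(0)\|_{V^*}\le1$. The image of $0$ then has norm at most $R/2$. So the map is a contraction of the ball, and it has a fixed point $u$.

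Test the $i$-th equation with $w=\min(u_i,0)$. Since $\sigma_i(0)=0$ and $F_i(0,v_0)\le0$, we get $\ddt\|w\|^2\le0$, whence $u_i\ge0$. For $i\ne2$ we have $\sigma_i(\ov u_i)=0$ and $F_i(\ov u_i,v_0)\ge0$, and the test function $(u_i-\ov u_i)_+$ gives $u_i\le\ov u_i$. Thus $\pi u=u$, and $u$ solves~\eqref{P}.

\textbf{Step 3: stability.} Taking $\tilde u=0$ in~\eqref{lip} gives $\|B(u)\|_{V^*}\le\e\|\na u\|+c_{R,\e}$. The first estimate in~\eqref{stab} follows by testing~\eqref{P} with $u$, and then using the equation to bound $\dot u$. Testing the difference of the equations with $u-\tilde u$ and using~\eqref{lip} with $\e$ small, we get
\[
\ddt\|u-\tilde u\|^2\le c_R\big(1+\|\na\tilde u\|^2\big)\|u-\tilde u\|^2 .
\]
Gronwall's lemma and the first estimate, applied to $\tilde u$, give the second one.
\end{proof}

\section{Instantaneous bounds for the chemical potentials}\label{sec.bounds}

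\begin{prop}\label{prop.bounds}
Let $0<\tau\le T\le1$, and let $u$ be a solution on $[0,T]$ bounded by $R$ in $H$. Then $\|v_i(t)\|_\infty\le c_{R,\tau}$ for $t\in[\tau,T]$ and $0\le i\le n$. If in addition $\|v_i(0)\|_\infty\le R$ for $1\le i\le n$, then $\|v_i(t)\|_\infty\le c_R$ on $[0,T]$.
\end{prop}

The proof occupies this section. The bound $\|v_0\|_\infty\le c_R$ comes from~\eqref{holder}. Let $y\ge0$ be one of the functions $u_i$ ($1\le i\le n$) or $\ov u_i-u_i$ ($i\ne2$). We have to bound $y$ from above and away from zero. In all cases, \eqref{P} takes the form
\[
\langle\dot y,w\rangle+d_i\int_\Om(\na y+yE)\cdot\na w=\int_\G(m-\mu y)\,w ,
\]
with coefficients satisfying
\begin{equation}\label{coeff}
|E|\le c\,|\na v_0|,\qquad 0\le\mu\le c_R,\qquad 1/c_R\le m\le c_R .
\end{equation}
Indeed, $F_i$ is affine and increasing in $u_i$. For $y=u_i$ we have $E=z_i(q_i/\ov u_i)\na v_0$ and $m=-F_i(0,v_0)$. For $y=\ov u_i-u_i$ we have $E=-z_i(u_i/\ov u_i)\na v_0$ and $m=F_i(\ov u_i,v_0)$.

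Let $\Theta$ be convex on an interval containing the range of $y$, with $\Theta'$ Lipschitz and piecewise $C^1$. The test function $\Theta'(y)$ and Young's inequality give
\begin{equation}\label{chain}
\ddt\int_\Om\Theta(y)+\frac{d_i}2\int_\Om\Theta''(y)|\na y|^2\le\frac{d_i}2\int_\Om\Theta''(y)\,y^2|E|^2+\int_\G(m-\mu y)\,\Theta'(y).
\end{equation}

\subsection{An iteration lemma}

For $p\ge2$, $L\ge1$ and $s\ge0$, set
\[
G_{p,L}(s)=\int_0^sr\min(r,L)^{p-2}\,dr,\qquad Z_{p,L}(s)=s\min(s,L)^{p/2-1}.
\]
Then $Z_{p,L}^2/p\le G_{p,L}\le Z_{p,L}^2/2$. We use the following form of Moser's iteration.

\begin{lemma}\label{lem.moser}
Let $0<\tau\le T\le1$, $A\ge1$ and $w\in C([0,T];L^2(\Om))\cap L^2(0,T;H^1(\Om))$ with $w\ge1$. Assume that, for every $p\ge2$ and all large $L$, the function $t\mapsto\int_\Om G_{p,L}(w)$ is absolutely continuous and
\begin{equation}\label{moser}
\ddt\int_\Om G_{p,L}(w)+\frac1{Ap}\|\na Z_{p,L}(w)\|^2\le Ap^A\|Z_{p,L}(w)\|^2 .
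\end{equation}
Then $\|w(t)\|_\infty\le c_{A,\tau}\max_{[0,T]}\|w\|$ for $t\in[\tau,T]$, and $\|w(t)\|_\infty\le c_A\|w(0)\|_\infty$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $p_j=2(5/3)^j$, $t_j=\frac\tau2(1-2^{-j})$, and let $b_j$ be the norm of $w$ in $L^{p_j}((t_j,T)\times\Om)$. Multiply~\eqref{moser}, with $p=p_j$, by the piecewise affine function of time equal to $0$ before $t_j$ and to $1$ after $t_{j+1}$. After integration, $Z=Z_{p_j,L}(w)$ satisfies
\[
\sup_{[t_{j+1},T]}\|Z\|^2+\int_{t_{j+1}}^T\|\na Z\|^2\le c_{A,\tau}^{\,j+1}\,b_j^{p_j}.
\]
Since $\int_\Om Z^{10/3}\le\|Z\|^{4/3}\|Z\|_{L^6}^2$, the left-hand side controls the square of the norm of $Z$ in $L^{10/3}((t_{j+1},T)\times\Om)$. Letting $L\to\infty$, we obtain $b_{j+1}\le c_{A,\tau}^{(j+1)/p_j}b_j$. The series $\sum(j+1)/p_j$ converges, so $w\le c_{A,\tau}b_0$ a.e. in $(\tau/2,T)\times\Om$. By continuity in $L^2(\Om)$, this holds at every $t\in[\tau,T]$.

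For the second bound, take $t_j=0$ and use no cut-off. The same recursion holds for $\max(b_j,\|w(0)\|_\infty)$, with a constant $c_A$. Finally $b_0\le c_A\|w(0)\|$, by~\eqref{moser} with $p=2$ and Gronwall's lemma.
\end{proof}

\subsection{Upper bound for $y$}

Take $w=1+y$, $\Theta(y)=G_{p,L}(w)$ and $Z=Z_{p,L}(w)$. Then $\Theta''(y)$ equals $(p-1)w^{p-2}$ where $w<L$, and $L^{p-2}$ where $w>L$. Consequently
\[
|\na Z|^2\le p\,\Theta''(y)|\na y|^2,\qquad y^2\Theta''(y)\le pZ^2,\qquad0\le\Theta'(y)\le Z^2 .
\]
By \eqref{coeff} and~\eqref{chain},
\[
\ddt\int_\Om G_{p,L}(w)+\frac{d_i}{2p}\|\na Z\|^2\le c_R\,p\Big(\int_\Om|\na v_0|^2Z^2+\int_\G Z^2\Big).
\]
Lemma~\ref{lem.field}, with $\e$ a small multiple of $p^{-2}$, gives~\eqref{moser} with $A=c_R$. By Lemma~\ref{lem.moser}, we have $y\le M$ on $[t_*,T]\times\Om$, where $(t_*,M)=(\tau/3,c_{R,\tau})$ in general, and $(t_*,M)=(0,c_R)$ under the additional assumption of Proposition~\ref{prop.bounds}.

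\subsection{Lower bound for $y$}

As in~\cite{GG,CCMRV,JN}, we iterate on a logarithm of the density. For $\eta\in(0,1]$ and $t\in[t_*,T]$, let
\[
w=1+\log\frac{M+1}{y+\eta},\qquad\Theta(y)=\frac{w^p}p .
\]
The function $w$ is bounded and $w\ge1$. Moreover
\[
\Theta'(y)=-\frac{w^{p-1}}{y+\eta},\qquad\Theta''(y)=\frac{(p-1)w^{p-2}+w^{p-1}}{(y+\eta)^2}.
\]
So \eqref{coeff} and~\eqref{chain} give
\begin{multline}\label{log}
\ddt\int_\Om\frac{w^p}p+\frac{d_i}2\int_\Om\big((p-1)w^{p-2}+w^{p-1}\big)|\na w|^2+\int_\G\frac{m\,w^{p-1}}{y+\eta}\\
\le c_R\,p\Big(\int_\Om|\na v_0|^2w^p+\int_\G w^p\Big).
\end{multline}
We have $(p-1)w^{p-2}|\na w|^2\ge\frac2p|\na w^{p/2}|^2$. Hence Lemma~\ref{lem.field} again yields~\eqref{moser}, for $L\ge\sup w$, with $A=c_R$ independent of $\eta$. If the initial chemical potentials are bounded by $R$, then $\|w(0)\|_\infty\le c_R$, and Lemma~\ref{lem.moser} gives $w\le c_R$ on $[0,T]$.

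In the general case we have no information on $w(t_*)$, and we use the influx $m$ instead. Take $p=2$ in~\eqref{log}. Since
\[
\frac1{y+\eta}=\frac{e^{w-1}}{M+1}\ge\frac{w^2}{2(M+1)},
\]
inequality~\eqref{fried}, applied to $w^{3/2}$, shows that
\[
\frac{d_i}2\int_\Om w|\na w|^2+\int_\G\frac{m\,w}{y+\eta}\ge\frac1{c_{R,\tau}}\int_\Om w^3 .
\]
By Lemma~\ref{lem.field}, the right-hand side of~\eqref{log} is at most $\frac{d_i}2\|\na w\|^2+c_R\|w\|^2$. Thus $Y=\|w\|^2$ satisfies $\dot Y+Y^{3/2}/C\le CY$ with $C=c_{R,\tau}$. This is a linear differential inequality for $Y^{-1/2}$, and it implies
\[
Y(t)^{-1/2}\ge C^{-2}\big(1-e^{-C(t-t_*)/2}\big),
\]
whatever the value of $Y(t_*)$. Hence $\|w\|\le c_{R,\tau}$ on $[2\tau/3,T]$. Lemma~\ref{lem.moser}, applied on this interval with $\tau/3$ in place of $\tau$, gives $w\le c_{R,\tau}$ on $[\tau,T]$.

In both cases the bound is independent of $\eta$. Letting $\eta\to0$ gives the lower bound for $y$, and Proposition~\ref{prop.bounds} is proved.\qed

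\section{Global solutions and their long-time behaviour}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{th.main}}

By Proposition~\ref{prop.local} there is a unique maximal solution, defined on some interval $[0,T^*)$, and it is unbounded in $H$ if $T^*<\infty$. By Proposition~\ref{prop.bounds}, its chemical potentials are bounded on compact subintervals of $(0,T^*)$. Proposition~\ref{prop.lyap} applies on these intervals. Since $\Lambda(u(t))$ is continuous at $t=0$, we obtain
\begin{equation}\label{decay}
\Lambda(u(t))\le c_2+\big(\Lambda(\uin)-c_2\big)e^{-c_1t},\qquad0\le t<T^* .
\end{equation}
On $X$ we have $\|u\|^2\le\Lambda(u)+c$, and $\Lambda(\uin)\le c(1+R)^{12}$ by~\eqref{psibounds}. Therefore $T^*=\infty$ and $\|u(t)\|\le c_R$ for all $t\ge0$. Moreover $\|u(t)\|\le c$ for $t\ge c\log(2+R)$.

Assertion (i) now follows from~\eqref{stab}. Assertions (ii) and (iii) follow from Proposition~\ref{prop.bounds}, applied on $[0,1]$ and on the intervals $[t-1,t]$ with $t\ge1$.\qed

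\subsection{Proof of Theorem~\ref{th.long}}

\textbf{Step 1: the attractor.} Fix $t>0$ and a bounded sequence in $X$. By~\eqref{stab} and the Aubin--Lions lemma, a subsequence of the corresponding solutions converges in $L^2(0,t;H)$. A further subsequence converges in $H$ at some time $s\in(0,t)$, and then at time $t$, by Theorem~\ref{th.main}(i). So the continuous map $S(t)$ sends bounded sets to relatively compact sets. By~\eqref{decay}, the closure of $S(1)\{\Lambda\le c_2+1\}$ is a compact set which absorbs every bounded set. A semigroup of continuous maps with such a set has a global attractor \cite[Chapter~I, Theorem~1.1]{Tem}.

\textbf{Step 2: a steady state.} We use a classical fixed point argument. The set $\mathcal K=\{\Lambda\le c_2+1\}$ is closed, bounded and convex. By~\eqref{decay}, it is nonempty and $S(t)\mathcal K\subset\mathcal K$. By Step~1 and Schauder's theorem, the fixed points of $S(2^{-j})$ in $\mathcal K$ form a nonempty compact set. These sets decrease with $j$, so they have a common point. This point is fixed by $S(t)$ for dyadic $t$, hence for all $t$ by continuity. Every steady state satisfies the bound in~\eqref{absorb}, since it does not depend on time. This proves (i).

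\textbf{Step 3: the stationary fluxes are of order $\delta$.} Let $u^\infty$ be a steady state. With the notation~\eqref{omega},
\begin{equation}\label{steady}
\int_\Om\sigma_i^\infty\na\xi_i^\infty\cdot\na w+\int_\G\omega_i^\infty\big(e^{\xi_i^\infty}-e^{\xi_i^\G}\big)w=0\qquad\text{for all }w\in H^1(\Om),
\end{equation}
and $\sigma_i^\infty$, $\omega_i^\infty$ lie between $1/c$ and $c$. Let $\underline\xi_i=\operatorname{ess\,inf}_\G\xi_i^\G$. For the test functions $(\xi_i^\infty-\underline\xi_i-\delta)_+$ and $\min(\xi_i^\infty-\underline\xi_i,0)$, both integrands in~\eqref{steady} are nonnegative. These functions are therefore constant and vanish on $\G$. Hence $0\le\xi_i^\infty-\underline\xi_i\le\delta$ in $\Om$, and $|e^{\xi_i^\infty}-e^{\xi_i^\G}|\le c\delta$ on $\G$.

Next, for $w\in C^1(\ov\Om)$, the test function $(\xi_i^\infty-\underline\xi_i)w^2$ gives
\[
\|w\na\xi_i^\infty\|^2\le c\,\delta\,\|w\na\xi_i^\infty\|\,\|\na w\|+c\,\delta^2\|w\|_{L^2(\G)}^2 .
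\]
By Young's inequality and density,
\begin{equation}\label{smallflux}
\|w\na\xi_i^\infty\|\le c\,\delta\,\|w\|_{H^1}\qquad\text{for all }w\in H^1(\Om).
\end{equation}

\textbf{Step 4: exponential convergence.} We use the relative energy method; compare~\cite{CIL,JN}. Let $t\ge t_R$. The potentials of both $u(t)$ and $u^\infty$ are then bounded by $c_*$, so the constants below do not depend on $R$. Set $\hat u=u-u^\infty$, $\hat v_i=v_i-v_i^\infty$, $\hat\xi_i=\xi_i-\xi_i^\infty$ and
\begin{align*}
\Psi^{\rm rel}&=\Psi(u)-\Psi(u^\infty)-\sum_{i=1}^n\int_\Om\xi_i^\infty\hat u_i\\
&=\sum_{i=1}^n\int_\Om\big(\psi_i(u_i)-\psi_i(u_i^\infty)-\psi_i'(u_i^\infty)\hat u_i\big)+\frac12a(\hat v_0,\hat v_0).
\end{align*}
Then $\|\hat u\|^2/c\le\Psi^{\rm rel}\le c\|\hat u\|^2$. By~\eqref{poisson},
\[
a(\hat v_0,\hat v_0)+\sum_{i=1}^n\int_\Om\hat u_i\hat v_i=\sum_{i=1}^n\int_\Om\hat u_i\hat\xi_i .
\]
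Since $\hat u_i\hat v_i\ge\hat u_i^2/c$, this gives $\|\hat v_0\|_{H^1}+\|\hat u\|\le c\|\hat\xi\|$. Writing $\hat v_i=\hat\xi_i-z_i\hat v_0$, we deduce
\begin{equation}\label{control}
\Psi^{\rm rel}+\sum_{i=0}^n\|\hat v_i\|_{H^1}^2\le c\,\|\hat\xi\|_V^2 .
\end{equation}
By~\eqref{energy}, $\ddt\Psi^{\rm rel}=\sum_i\langle\dot u_i,\hat\xi_i\rangle$. We subtract~\eqref{steady} from~\eqref{P} and find
\begin{align*}
-\ddt\Psi^{\rm rel}={}&\sum_{i=1}^n\Big(\int_\Om\sigma_i|\na\hat\xi_i|^2+\int_\G\omega_i\big(e^{\xi_i}-e^{\xi_i^\infty}\big)\hat\xi_i\Big)\\
&+\sum_{i=1}^n\Big(\int_\Om(\sigma_i-\sigma_i^\infty)\na\xi_i^\infty\cdot\na\hat\xi_i+\int_\G(\omega_i-\omega_i^\infty)\big(e^{\xi_i^\infty}-e^{\xi_i^\G}\big)\hat\xi_i\Big).
\end{align*}
The first sum is at least $\|\hat\xi\|_V^2/c$, by~\eqref{fried}. In the second one, $|\sigma_i-\sigma_i^\infty|\le c|\hat v_i|$ and $|\omega_i-\omega_i^\infty|\le c(|\hat v_i|+|\hat v_0|)$. By Step~3 and~\eqref{control}, its absolute value is at most $c\,\delta\|\hat\xi\|_V^2$. Using~\eqref{control} once more, we obtain $\delta_0,\kappa>0$ such that
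\[
\ddt\Psi^{\rm rel}\le-2\kappa\,\Psi^{\rm rel}\qquad\text{for a.e. }t\ge t_R,\text{ whenever }\delta\le\delta_0 .
\]
Since $\|\hat u\|\le c_R$ on $[0,t_R]$, we get $\|\hat u(t)\|\le c_Re^{-\kappa t}$ for all $t\ge0$. The bounds for $\hat v_0$ follow from~\eqref{holder}. Taking for $u$ another steady state proves uniqueness.\qed

\subsection{Proof of Theorem~\ref{th.multi}}

We construct two stationary profiles, labelled $A$ and $B$, which satisfy the same capacitor law. Each Butler--Volmer law contains two parameters, and we then choose them to fit both profiles. The difficulty is to make these parameters positive.

We write $v$ for $v_0$, and $[\,\cdot\,]$ for the value of a quantity in state $B$ minus its value in state $A$. Let $U_1(r)=\ov u_1e^r/(1+e^r)$ and $U_2(r)=\ov u_2e^r$, so that $u_1=U_1(\xi_1-3v)$ and $u_2=U_2(\xi_2+v)$. We look for constant fluxes $J_1=-j_1<0$ and $J_2=j_2>0$. Thus the cations enter at $x=1$ and leave at $x=0$, while the electrons do the opposite. The stationary equations are
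\begin{equation}\label{ode}
\lambda^2v''=h(v,\xi):=5+U_2(\xi_2+v)-3U_1(\xi_1-3v),\qquad
\xi_1'=\frac{j_1}{\sigma_1(u_1)},\qquad\xi_2'=-\frac{j_2}{\sigma_2(u_2)} .
\end{equation}
Note that $\partial_vh>0$. Define
\begin{align*}
P_1&=(\ov u_1-u_1(1))\,e^{-3v(1)/2},&Q_1&=u_1(0)\,e^{3v(0)/2},\\
P_2&=\ov u_2\,e^{v(0)/2},&Q_2&=u_2(1).
\end{align*}
With $m_i=k_ie^{\xi_i^\G}$, the four conditions~\eqref{BV} become
\begin{equation}\label{fit}
\frac{j_i}{P_i}=m_i-k_ie^{\xi_i}\ \text{ at the entry point},\qquad
\frac{j_i}{Q_i}=k_i-m_ie^{-\xi_i}\ \text{ at the exit point}.
\end{equation}
Our aim is to achieve, for $i=1,2$,
\begin{equation}\label{goal}
[\xi_i(0)]>0,\qquad[\xi_i(1)]>0,\qquad[\log Q_i]<[\log j_i]<[\log P_i].
\end{equation}

\textbf{Step 1: profiles without flux.} For $s\in\R$ let $h_s(v)=h(v,(0,s))$. This function increases from $5-3\ov u_1<0$ to $+\infty$, so it has a unique zero $v_s^*$. As $s\to-\infty$, $v_s^*$ converges to the solution of $3U_1(-3v)=5$. Let $W_s(v)=\int_{v_s^*}^vh_s$. For $g,\lambda>0$, the problem
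\[
\lambda^2w''=h_s(w)\ \text{ in }(0,1),\qquad w'(0)=0,\qquad\lambda w'(1)=g
\]
has a unique solution $w_s$. It is the minimizer on $H^1(0,1)$ of the strictly convex functional $\int_0^1(\frac{\lambda^2}2|w'|^2+W_s(w))-\lambda g\,w(1)$. This functional is coercive, because $W_s(v)-\lambda gv$ tends to $+\infty$ at least linearly as $|v|\to\infty$.

If $w_s(0)\le v_s^*$, then $w_s$ would be nonincreasing, which contradicts $g>0$. So $w_s(0)>v_s^*$, and $w_s$ is convex and increasing. Integrating the equation, first as it stands and then against $w_s'$, gives
\[
0<h_s(w_s(0))\le\lambda g,\qquad W_s(w_s(1))-W_s(w_s(0))=g^2/2 .
\]
Hence, as $\lambda\to0$, we have $w_s(0)\to v_s^*$ and $w_s(1)\to\ov v_{s,g}$, where $\ov v_{s,g}>v_s^*$ is defined by $W_s(\ov v_{s,g})=g^2/2$. Since $W_s(v)\sim\ov u_2e^{s+v}$ as $v\to+\infty$,
\[
\ov v_{s,g}\to+\infty\quad\text{and}\quad\ov v_{s+4,g}-\ov v_{s,g}\to-4\qquad\text{as }g\to\infty .
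\]

Now set
\[
\xi^A=(0,s),\quad v^A=w_s,\qquad\qquad\xi^B=(3,s+3),\quad v^B=1+w_{s+4}.
\]
Since $h(1+w,(3,s+3))=h_{s+4}(w)$, both profiles solve~\eqref{ode} with $j_1=j_2=0$. Both satisfy $v'(0)=0$ and $\lambda v'(1)=g$, and $[\xi_1]=[\xi_2]=3$. Let $\lambda\to0$, then $g\to\infty$, then $s\to-\infty$. In this iterated limit, $[v(0)]\to1$ and $[v(1)]\to-3$. In both states $u_1(0)\to5/3$ and $u_1(1)\to0$. Also $[\log u_2(1)]=3+[v(1)]\to0$. Therefore
\[
[\log Q_1]\to\tfrac32,\qquad[\log P_1]\to\tfrac92,\qquad[\log Q_2]\to0,\qquad[\log P_2]\to\tfrac12 .
\]
We may thus fix $s$, then $g$, then $\lambda$, in such a way that
\begin{equation}\label{strict}
[\log Q_1]<3<[\log P_1],\qquad[\log Q_2]<\tfrac14<[\log P_2].
\end{equation}

\textbf{Step 2: small fluxes and capacitances.} For a real parameter $\e$, put
\[
j_1^A=j_2^A=\e,\qquad j_1^B=e^3\e,\qquad j_2^B=e^{1/4}\e,\qquad\beta(0)=\beta(1)=\e,\qquad f(0)=0,\quad f(1)=\lambda g .
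\]
Solve~\eqref{ode} with the fluxes $j^A$ and the Cauchy data $v(0)=b$, $\lambda^2v'(0)=\e b$, $\xi(0)=\xi^A$. For $(b,\e)$ near $(v^A(0),0)$, the solution exists on $[0,1]$ and depends smoothly on $(b,\e)$. It satisfies the capacitor law at $x=0$. The law at $x=1$ reads
\[
\mathcal R(b,\e):=\lambda^2v'(1)+\e v(1)-\lambda g=0 .
\]
At $(v^A(0),0)$ we have $\mathcal R=0$ and $\partial_b\mathcal R=\lambda^2\zeta'(1)$, where $\lambda^2\zeta''=\partial_vh(v^A,\xi^A)\zeta$, $\zeta(0)=1$ and $\zeta'(0)=0$. As $\partial_vh>0$, we have $\zeta'(1)>0$. For small $\e$, the implicit function theorem therefore provides a solution of~\eqref{ode} satisfying both capacitor laws. It converges uniformly to $(v^A,\xi^A)$ as $\e\to0$.

The same argument applies to state $B$. We fix a small $\e>0$ and keep the labels $A$ and $B$ for the perturbed profiles. By~\eqref{strict} and continuity, they satisfy~\eqref{goal}.

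\textbf{Step 3: the kinetic constants.} For each species and each endpoint, condition~\eqref{fit}, written for $A$ and for $B$, is a system of two linear equations for $(k_i,m_i)$. At the entry point its solution is
\[
k_i=-\frac{[j_i/P_i]}{[e^{\xi_i}]},\qquad m_i=\frac{j_i^A}{P_i^A}+k_ie^{\xi_i^A},
\]
and at the exit point it is
\[
m_i=-\frac{[j_i/Q_i]}{[e^{-\xi_i}]},\qquad k_i=\frac{j_i^A}{Q_i^A}+m_ie^{-\xi_i^A}.
\]
By~\eqref{goal}, $[j_i/P_i]<0<[e^{\xi_i}]$ and $[e^{-\xi_i}]<0<[j_i/Q_i]$. So all these numbers are positive, and we can define $\xi_i^\G=\log(m_i/k_i)$ at both endpoints. With these parameters, $A$ and $B$ are smooth steady states of~\eqref{P}. They are distinct, since their fluxes differ.\qed

\section{Conclusion}

On a fixed oxide layer of dimension at most three, the model of~\cite{CCMRV} defines a dissipative dynamical system for all values of the parameters. After a transient, the densities stay away from vacuum and saturation by a margin that does not depend on the initial state. Near equilibrium, a single steady state attracts all solutions.

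Far from equilibrium, the two states of Theorem~\ref{th.multi} share all their parameters but carry different total currents $3J_1-J_2$. The stationary current is thus not always a function of the applied potential. We do not claim that this happens for the parameter values used in the simulations of~\cite{CCMRV}, and we have not determined the stability of the two states. We also leave open whether every solution converges to some steady state, and the extension to moving interfaces.

\end{document}
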